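\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A short proof of the Ruelle operator theorem]
{A Short Proof of the Ruelle Operator Theorem for Nonexpansive Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Ye proved the Ruelle operator theorem for nonexpansive
systems with Dini potentials that contract on average relative to the
spectral radius. We give a short, self-contained proof. It rests on one
equicontinuity estimate for the iterates of the operator, divided by
the running maximum of their norms.
\end{abstract}

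\maketitle

\section{Introduction}

The Ruelle operator theorem goes back to Ruelle's work on lattice
gases~\cite{Rue}, and took its familiar form on symbolic spaces in
Bowen~\cite{Bow} and Walters~\cite{Wal}. It says that the normalized
powers of a transfer operator converge to a positive projection of rank
one. Fan and Lau~\cite{FaLa} proved it for contractive iterated function
systems (IFS) with Dini potentials. For maps that are only nonexpansive
it can fail. Sufficient conditions in that case were found by Lau and
Ye~\cite{LaYe} and then by Jiang and Ye~\cite{JiYe}, whose condition
allows every map to have an indifferent fixed point. Our purpose is to
give a simpler proof of the theorem of Jiang and Ye.

\begin{de}
Let $X$ be a compact metric space, with distance written $|x-y|$. A
\emph{nonexpansive system} $(X,\{w_j\}_{j=1}^m,\{p_j\}_{j=1}^m)$ consists
of maps $w_j:X\to X$ with $|w_j(x)-w_j(y)|\le|x-y|$ and functions
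$p_j:X\to(0,\infty)$ satisfying the Dini condition
\[
\int_0^1\sup_{|x-y|\le t}|p_j(x)-p_j(y)|\,\frac{dt}{t}<\infty .
\]
\end{de}

Fix a set $K$ that is minimal among the nonempty compact subsets of $X$
mapped into themselves by every $w_j$. This covers the invariant set
used in~\cite{JiYe}; see \S2. On the space $C(K)$ of real continuous
functions, with the supremum norm, the \emph{Ruelle operator} is
\[
Tf(x)=\sum_{j=1}^m p_j(x)f(w_j(x)).
\]
Its spectral radius is $\varrho=\lim_n\|T^n\|^{1/n}$.

\begin{thm}[Main Theorem; Jiang--Ye]\label{main}
Suppose that a nonexpansive system satisfies
\begin{equation}\label{hyp1}
\sup_{x\in K}\sum_{j=1}^m p_j(x)
\sup_{y\ne x}\frac{|w_j(x)-w_j(y)|}{|x-y|}<\varrho .
\end{equation}
Then there are a unique strictly positive $h\in C(K)$ and a unique
probability measure $\mu$ on $K$ with
\[
Th=\varrho h,\qquad T^*\mu=\varrho\mu,\qquad\langle\mu,h\rangle=1,
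\]
and $\varrho^{-n}T^nf\to\langle\mu,f\rangle h$ uniformly for every
$f\in C(K)$.
\end{thm}

When these conclusions are true we say that \emph{the Ruelle operator
theorem holds}. Theorem~\ref{main} is \cite[Theorem~1.2]{JiYe}. We prove
it in the more general form of \cite[Theorem~4.5]{JiYe}, where the
hypothesis is placed on some iterate of the system
(Theorem~\ref{general}). The standing assumption of~\cite{JiYe} that one
of the maps is weakly contractive will not be needed. The elementary
bound $\varrho\ge\min_K\sum_jp_j$ gives a test that does not involve
$\varrho$.

\begin{cor}[{\cite[Corollary 1.3]{JiYe}}]\label{cor}
The Ruelle operator theorem holds whenever the left side of~\eqref{hyp1}
is less than $\min_K\sum_jp_j$.
\end{cor}

Most of the work in~\cite{JiYe} goes into a two-sided bound
\begin{equation}\label{two}
0<A\le\varrho^{-n}T^n1\le B .
\end{equation}
There, multi-indices are cut into blocks according to how much they
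contract, and are sorted by the cutting times. A distortion estimate
gives the upper bound, and a further argument using convexity gives the
lower bound. The proof then passes to a power of $T$ and appeals to the
arguments of~\cite{LaYe} for equicontinuity and convergence.

We reverse the order and prove equicontinuity first, for the functions
\[
\frac{\varrho^{-n}T^nf}{M_n},\qquad
M_n=\max_{0\le i\le n}\|\varrho^{-i}T^i1\| .
\]
This is a direct computation which needs no information about $M_n$
(Lemma~\ref{equi}). A limit of these functions then shows that $M_n$ is
bounded. No decomposition into blocks, proof of the lower bound
in~\eqref{two}, or passage to a power of $T$ is required. The main
outside tools are the Arzel\`a--Ascoli and Riesz representation
theorems.

Several ingredients are old. When $\sum_jp_j=1$, so that $M_n=1$,
equicontinuity under average contraction and the Dini condition is due
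to Barnsley, Demko, Elton and Geronimo~\cite{BDEG}. Lemma~\ref{equi} is
an unnormalized version of their estimate. Its comparison of distances
with a geometric threshold is a device also used
in~\cite{Elt,LaYe,JiYe}. Once the iterates are bounded and
equicontinuous, averaging gives the eigenfunction as in~\cite{Bow}, and
monotonicity of minima gives convergence as in~\cite{Wal}; see also
Rosenblatt~\cite{Ros}. We include both arguments. Our contribution is to
arrange the estimate so that it is linear in $M_n$, and to deduce from
it that $M_n$ is bounded.

Among related results, Hennion~\cite{Hen} treats Lipschitz potentials by
quasi-compactness, and Ye~\cite{Ye} gives a checkable condition for
weakly contractive systems. Verbitskiy~\cite{Ver} has recently shown
that, for an irreducible positive operator, \eqref{two} alone yields a
positive continuous eigenfunction. In that result the bound~\eqref{two},
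which is the difficulty here, is a hypothesis.

Notation and two elementary inequalities are collected in \S2. In \S3 we
prove a criterion for the Ruelle operator theorem, and in \S4 we verify
it.

\section{Preliminaries}

A minimal set $K$ exists by Zorn's lemma. It satisfies
$K=\bigcup_jw_j(K)$, since this union is a compact subset of $K$ that
every $w_j$ maps into itself. Thus if this equation has a smallest
nonempty compact solution, as it does in~\cite{JiYe}, that solution
is~$K$.

For a multi-index $J=(j_1\cdots j_n)$ of length $|J|=n$ put
\[
w_J=w_{j_1}\circ\cdots\circ w_{j_n},\qquad
p_J(x)=\prod_{i=1}^np_{j_i}(w_{j_{i+1}}\circ\cdots\circ w_{j_n}(x)),
\]
with $w_\emptyset=\mathrm{id}$ and $p_\emptyset=1$. Then
\[
p_{IJ}(x)=p_I(w_Jx)\,p_J(x),\qquad
T^nf(x)=\sum_{|J|=n}p_J(x)f(w_Jx).
\]
For each $z\in K$ the points $w_Jz$ are dense in $K$, by minimality.

Positivity gives $\|T^n\|=\|T^n1\|$. If $0\le a\le T^n1\le b$, then
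$a^l\le\|T^{nl}\|\le b^l$ for all $l$, so $a\le\varrho^n\le b$. That is,
\begin{equation}\label{minmax}
\min_KT^n1\le\varrho^n\le\max_KT^n1 .
\end{equation}
This argument applies to any positive operator on $C(K)$. For our
operator it shows in particular that $\varrho>0$.

For $x\in K$ let $\gamma_J(x)\ge0$ be the least constant such that
\[
|w_Jx-w_Jy|\le\gamma_J(x)\,|x-y|\quad\text{for all }y\in K,
\]
and set
\[
c_n=\sup_{x\in K}\sum_{|J|=n}p_J(x)\gamma_J(x)<\infty .
\]
Since $\gamma_{IJ}(x)\le\gamma_I(w_Jx)\gamma_J(x)$, summing first over
$I$ and then over $J$ gives
\begin{equation}\label{sub}
c_{n+l}\le c_nc_l .
\end{equation}

\section{Ruelle Operator Theorem}

\begin{pro}\label{crit}
Let $T$ be a positive linear operator on $C(K)$ with spectral radius
$1$, and let $M_n=\max_{0\le i\le n}\|T^i1\|$. Suppose that
\begin{itemize}
\item[(i)] for each nonzero $g\ge0$ in $C(K)$ there is an $N$ with
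$\min_KT^Ng>0$;
\item[(ii)] for each $f\in C(K)$ the sequence $\{T^nf/M_n\}$ is
equicontinuous.
\end{itemize}
Then the Ruelle operator theorem holds for $T$.
\end{pro}

\begin{proof}
\emph{Boundedness.} Suppose $M_n\to\infty$. Then $\|T^n1\|=M_n$ for
infinitely many $n$. By (ii) and the Arzel\`a--Ascoli theorem,
$T^n1/M_n$ converges uniformly along a subsequence of these $n$ to some
$g\ge0$ with $\|g\|=1$. Along this subsequence, \eqref{minmax} gives for
every $N$
\[
\min_KT^Ng=\lim\frac{\min_KT^{N+n}1}{M_n}\le\lim\frac1{M_n}=0,
\]
contrary to (i). Hence $M=\sup_n\|T^n\|<\infty$, and by (ii) every
sequence $\{T^nf\}$ is bounded and equicontinuous.

\emph{The eigenfunction.} The averages
$h_n=\frac1n\sum_{i=0}^{n-1}T^i1$ are bounded and equicontinuous, and
$\|Th_n-h_n\|\le2M/n$. So they have a uniform limit point $h\ge0$, and
$Th=h$. For $i<n$ we have $T^n1=T^i(T^{n-i}1)\le M\,T^i1$. Thus
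$M\|h_n\|\ge\|T^n1\|\ge1$, and $h\ne0$. By (i), $h=T^Nh>0$.

\emph{Convergence.} Given $f\in C(K)$, let $a_n=\min_K(T^nf/h)$.
Applying $T$ to $T^nf\ge a_nh$ shows that the bounded sequence $a_n$ is
nondecreasing. Call its limit $L(f)$. If $g=\lim_iT^{n_i}f$ is a uniform
limit point of $\{T^nf\}$, then
\[
\min_K\,(T^Ng/h)=\lim_ia_{n_i+N}=L(f)\quad\text{for all }N\ge0 .
\]
So $u=g-L(f)h$ is nonnegative and every $T^Nu$ has a zero. By (i),
$u=0$. The relatively compact sequence $\{T^nf\}$ therefore converges
uniformly to $L(f)h$.

\emph{The eigenmeasure and uniqueness.} This convergence shows that $L$
is linear and positive, with $L\circ T=L$ and $L(h)=1$; in particular
$L(1)>0$. Let $\mu$ be the probability measure representing $L/L(1)$,
and replace $h$ by $L(1)h$. Then $T^*\mu=\mu$, $\langle\mu,h\rangle=1$
and $T^nf\to\langle\mu,f\rangle h$. If $\nu$ is a probability measure
with $T^*\nu=\nu$, then
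$\langle\nu,f\rangle=\langle\nu,T^nf\rangle\to
\langle\mu,f\rangle\langle\nu,h\rangle$,
so $\nu$ is a multiple of $\mu$ and hence equals $\mu$. If $Th'=h'$ and
$\langle\mu,h'\rangle=1$, then $h'=T^nh'\to h$, so $h'=h$.
\end{proof}

\section{A sufficient condition}

In this section we consider a nonexpansive system with $c_k<\varrho^k$
for some $k\ge1$. Dividing the $p_j$ by $\varrho$ and rescaling the
metric affects neither this hypothesis nor the desired conclusion. So we
assume that $\varrho=1$ and $\operatorname{diam}K\le1$. Choose
$0<\theta<1$ with $c_k\le\theta^{2k}$, and let
$C=\max_{0\le r<k}c_r\theta^{-2r}$. By~\eqref{sub},
\begin{equation}\label{decay}
\sum_{|J|=n}p_J(x)\gamma_J(x)\le C\theta^{2n}
\qquad(x\in K,\ n\ge0).
\end{equation}
The next two lemmas are the two conditions of Proposition~\ref{crit}.

\begin{lemma}\label{prim}
For each nonzero $g\ge0$ in $C(K)$ there is an $N$ with $\min_KT^Ng>0$.
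\end{lemma}

\begin{proof}
By~\eqref{minmax} there is $x_n\in K$ with $\sum_{|J|=n}p_J(x_n)\ge1$.
By~\eqref{decay}, some $J_n$ of length $n$ has
$\gamma_{J_n}(x_n)\le C\theta^{2n}$. The diameters of the sets
$w_{J_n}(K)$ thus tend to $0$, and a subsequence of the maps $w_{J_n}$
converges uniformly on $K$ to a constant $z\in K$. Since the orbit of
$z$ is dense, $g(w_Iz)>0$ for some $I$. Hence $g\circ w_{IJ_n}>0$ on all
of $K$ for some $n$, and $N=|I|+n$ works.
\end{proof}

\begin{lemma}\label{equi}
For each $f\in C(K)$ the sequence $\{T^nf/M_n\}$ is equicontinuous.
\end{lemma}

\begin{proof}
The operators $T^n/M_n$ have norm at most $1$, and Lipschitz functions
are dense in $C(K)$. By linearity we may therefore assume that
$0\le f\le1$ and that $f$ is $1$-Lipschitz. Let
\[
\alpha(t)=\max_j\,\sup\{|\log p_j(x)-\log p_j(y)|:
x,y\in K,\ |x-y|\le t\}.
\]
The $p_j$ are Dini continuous and bounded away from zero, so
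$\int_0^1\alpha(t)\,dt/t<\infty$. As $\alpha$ is nondecreasing, this
gives $\sum_i\alpha(\theta^i)<\infty$.

Fix $n$ and distinct $x,y\in K$, and put $t=|x-y|$. For $|J|=n$ and
$0\le i\le n$, write $d_i(J)=|w_Ix-w_Iy|$, where $I$ consists of the
last $i$ letters of $J$. Summing over the first $n-i$ letters and
using~\eqref{decay}, we obtain
\begin{equation}\label{dist}
\begin{split}
\sum_{|J|=n}p_J(x)\,d_i(J)
&=\sum_{|I|=i}(T^{n-i}1)(w_Ix)\,p_I(x)\,|w_Ix-w_Iy|\\
&\le M_nC\theta^{2i}t .
\end{split}
\end{equation}
For $0\le d\le1$ and $s>0$ we have
$\alpha(d)\le\alpha(s)+\alpha(1)d/s$: the first term suffices if
$d\le s$, and the second if $d>s$. Take $s=\theta^i\sqrt t$. Since
$\sum_{|J|=n}p_J(x)\le M_n$, inequality~\eqref{dist} gives
\begin{equation}\label{mod}
\sum_{|J|=n}p_J(x)\,\alpha(d_i(J))
\le M_n\bigl(\alpha(\theta^i\sqrt t)+C\alpha(1)\theta^i\sqrt t\,\bigr).
\end{equation}

Next, the inequality $1-1/r\le\log r$, valid for all $r>0$, yields
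\[
p_J(x)-p_J(y)\le p_J(x)\log\frac{p_J(x)}{p_J(y)}
\le p_J(x)\sum_{i=0}^{n-1}\alpha(d_i(J)).
\]
Using the assumptions on $f$, and then \eqref{dist} and~\eqref{mod}, we
find
\begin{align*}
&T^nf(x)-T^nf(y)\\
&\quad=\sum_{|J|=n}\Bigl[p_J(x)\bigl(f(w_Jx)-f(w_Jy)\bigr)
+\bigl(p_J(x)-p_J(y)\bigr)f(w_Jy)\Bigr]\\
&\quad\le\sum_{|J|=n}p_J(x)
\Bigl[d_n(J)+\sum_{i=0}^{n-1}\alpha(d_i(J))\Bigr]\\
&\quad\le M_n\Bigl[Ct+\sum_{i=0}^\infty\alpha(\theta^i\sqrt t)
+\frac{C\alpha(1)\sqrt t}{1-\theta}\Bigr].
\end{align*}
The last bracket does not depend on $n$. It tends to $0$ with $t$ by
dominated convergence, because
$\alpha(\theta^i\sqrt t)\le\alpha(\theta^i)$. Exchanging $x$ and $y$
finishes the proof.
\end{proof}

\begin{thm}\label{general}
The Ruelle operator theorem holds for every nonexpansive system such
that, for some $k\ge1$,
\[
\sup_{x\in K}\sum_{|J|=k}p_J(x)\gamma_J(x)<\varrho^k .
\]
\end{thm}

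\begin{proof}
By Lemmas~\ref{prim} and~\ref{equi}, Proposition~\ref{crit} applies to
$\varrho^{-1}T$.
\end{proof}

Whether $y$ ranges over $K$ or over $X$ in~\eqref{hyp1}, that hypothesis
implies $c_1<\varrho$. So Theorem~\ref{main} follows from the case
$k=1$, and Corollary~\ref{cor} then follows from~\eqref{minmax}.

\begin{re}
Nonexpansiveness was used only to know that the $w_j$ are continuous and
that the $c_n$ are finite. Theorem~\ref{general} therefore holds, with
the same proof, for arbitrary Lipschitz maps $w_j$.
\end{re}

\begin{ex}
On $X=[0,1]$ take $w_1(x)=x/3$ and $w_2(x)=|1-3x/2|$, with any Dini
potentials satisfying $1\le p_j\le13/12$. The set $K$ contains $0$,
$w_2(0)=1$ and $w_1(1)=1/3$. The map $w_2$ increases the distance
between $0$ and $1/3$, so it is not nonexpansive on $K$. Still,
\[
c_1\le\frac{13}{12}\Bigl(\frac13+\frac32\Bigr)<2\le\varrho,
\]
and the Ruelle operator theorem holds.
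\end{ex}

\end{document}
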